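\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\numberwithin{equation}{section}
\def\P{\mathbb P}\def\R{\mathbb R}\def\Z{\mathbb Z}
\def\E{\mathbf E}\def\F{\mathcal F}\def\M{\mathcal M}\def\D{\mathcal D}
\def\dsum{\sideset{}{'}\sum}
\def\Lip{\operatorname{Lip}}\def\dist{\operatorname{dist}}

\title[Limit theorems under Dini conditions]
{Limit theorems for rational and meromorphic maps under Dini conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Berry--Esseen bound and the Local Central Limit Theorem for the
equilibrium measure of every meromorphic map with dominant topological degree.
The observable needs only a Dini condition in the mean. It can be any $W^{1,2}$
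function on the Riemann sphere, or any d.s.h.\ function for an endomorphism of
$\P^k$. For rational maps with connected Julia set and Dini-continuous
observables, no cocycle hypothesis is needed. This last statement and the
Berry--Esseen bound are sharp on the scale of $\log^q$-continuous functions.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\omega)$ be a compact connected K\"ahler manifold of dimension $k$. Let $f$
be a dominant meromorphic self-map of $X$ whose topological degree $d$ exceeds its
other dynamical degrees. The main examples are the non-invertible endomorphisms of
$\P^k$, in particular the rational maps of $\P^1$. Such a map has an
\emph{equilibrium measure} $\mu$. It is totally invariant and mixing, has maximal
entropy, and gives no mass to proper analytic sets. Moreover
$d^{-n}(f^n)^*\delta_z\to\mu$ for Lebesgue almost every $z$; see \cite{DS,DNT}. We
denote by $\Lambda=d^{-1}f_*$ the transfer operator.

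Let $h\in L^2(\mu)$ be \emph{centered}, that is, real-valued with $\mu(h)=0$. It is
a \emph{coboundary} if $h=u\circ f-u$ with $u\in L^2(\mu)$. Put
\[
S_n=S_nh=\sum_{i=0}^{n-1}h\circ f^i,\qquad \sigma^2=\lim_{n\to\infty}\frac1n\int S_n^2\,d\mu ,
\]
and let $\gamma_s$ be the centered Gaussian law of variance $s\sigma^2$. For a
probability measure $\nu=g\mu$ we study two refinements of the Central Limit Theorem
(CLT). The first is the \emph{Berry--Esseen bound}
\begin{equation}\label{BE}
\sup_{v\in\R}\big|\nu\{S_n\le v\}-\gamma_n((-\infty,v])\big|\le C/\sqrt n .
\end{equation}
The second is the \emph{Local CLT}: for every bounded interval $\Delta$,
\begin{equation}\label{LLT}
\lim_{n\to\infty}\ \sup_{x\in\R}\Big|\sigma\sqrt n\,\nu\{x+S_n\in\Delta\}
-\frac{|\Delta|}{\sqrt{2\pi}}\,e^{-\frac{x^2}{2\sigma^2n}}\Big|=0 .
\end{equation}

Dinh, Nguy\^en and Sibony \cite{DNS1} proved \eqref{BE} on $\P^1$ for
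non-coboundaries $h\in W^{1,2+\epsilon}$ and $g\in W^{1,2}$. They proved \eqref{LLT}
when, in addition, $h$ is not a multiplicative cocycle. Bianchi and Dinh \cite{BD}
extended both results to $\P^k$ and to a family of equilibrium states, assuming that
the local degrees of $f^n$ grow subexponentially. Their observables include the
H\"older functions, and all of them are $\log^q$-continuous for some $q>2$. Both
papers rest on a spectral gap.

The CLT itself is known for Lipschitz observables of meromorphic maps \cite{DS} and
for d.s.h.\ observables on $\P^k$ \cite{DNS2}. Dupont \cite{Du} used a Bernoulli
coding to prove an invariance principle on $\P^k$ for observables with analytic
singularities. Given such a coding, \eqref{BE} with $g=1$ follows for many
observables from Jirak's theorems \cite{J1,J2}. The sharper one \cite{J2} requires
$\sum_r\sqrt r\,\sup_{l\ge r}\vartheta_l<\infty$, where $\vartheta_l$ is the $L^3$
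effect of resampling the $l$-th digit. On the $\log^q$ scale this covers $q>3/2$.

Here $f$ is arbitrary. We use classes of observables
$\D^3\subset\D^2\subset\M$, defined by Dini-type conditions in $L^3(\mu)$ or
$L^2(\mu)$. The smallest one contains the $\log^q$-continuous functions for $q>1$,
the space $W^{1,2}(\P^1)$ and, for endomorphisms of $\P^k$, the d.s.h.\ functions.
The largest one contains the $\log^q$-continuous functions for $q>1/2$. For
$g\in\M$ and $\sigma>0$ we prove the following.
\begin{itemize}
\item For $h\in\M$, the Local CLT holds on intervals whose length tends to infinity,
however slowly (Theorem \ref{A}). This fails for $q=1/2$.
\item For $h\in\D^3$, the bound \eqref{BE} holds (Theorem \ref{B}). This fails for
$q=1$.
\item For $h\in\D^2$ not a multiplicative cocycle, \eqref{LLT} holds (Theorem
\ref{C}). Only two moments are assumed.
\item On $\P^1$, \eqref{LLT} holds for \emph{all} Dini-continuous non-coboundaries if
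and only if the Julia set is connected (Theorem \ref{D}). This fails for $q=1$.
\item For every non-exceptional rational map, \eqref{LLT} holds for $\log|f'|$
(Theorem \ref{E}).
\end{itemize}
In particular, Theorems A, B and C of \cite{DNS1} hold with $\epsilon=0$. We have
not determined whether the condition $h\in\D^2$ can be weakened in Theorem \ref{C},
and we do not treat other equilibrium states.

No spectral gap is used. We code $f$ by a Bernoulli shift, following \cite{PUZ,Du},
and compare the law of $S_n$ with $\gamma_n$ one frequency band at a time. The errors
are bounded by the concentration function of $S_n$ with summable coefficients, so the
estimate closes on itself. Self-improving bounds of this kind go back to Bergstr\"om
and Bolthausen, see \cite{Bo}. The classes $\M$ and $\D^p$ are modelled on the CLT
conditions of Maxwell--Woodroofe \cite{MW} and Ibragimov \cite{Ib}. The proof of
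Theorem \ref{C} also adapts Schmidt's essential values \cite{Sc}.

Section 2 introduces the observables and the coding, and Section 3 contains the main
estimate. Theorems \ref{A} and \ref{B} are proved in Section 4, Theorem \ref{C} in
Section 5, and Theorems \ref{D} and \ref{E} in Section 6. The counterexamples are in
Section 7.

\medskip\noindent{\bf Notation.} A primed sum $\sum'$ runs over the powers of two
$1,2,4,\dots$ For a function $\theta$ on $\R$ we put
$\theta_L=L^{-1}\theta(\cdot/L)$; its \emph{spectrum} is the support of
$\hat\theta(t)=\int\theta(s)e^{-its}ds$. The positive constants $c,C$ may depend on
$f,h,g$ and may change from line to line.

\section{Observables and coding}

For real $h\in L^p(\mu)$ with $2\le p<\infty$, put
\[
\Omega_p(h,r)=\inf\big\{\|h-\phi\|_{L^p(\mu)}+r\Lip(\phi):\ \phi \text{ Lipschitz on }X\big\}.
\]

\begin{defi}
We write $h\in\D^p$ if $\sum_{m\ge1}\Omega_p(h,e^{-m})<\infty$, and $h\in\M$ if
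$\sum_{m\ge1}m^{-1/2}\,\Omega_2(h,e^{-m})<\infty$.
\end{defi}

By monotonicity, $e^{-m}$ can be replaced by $e^{-cm}$. A function with modulus of
continuity $\varpi$ is \emph{Dini-continuous} if $\int_0^1\varpi(r)\,dr/r<\infty$. It
is \emph{$\log^q$-continuous} if $\varpi(r)\le C(1+|\log r|)^{-q}$. A \emph{d.s.h.}\
function is a difference of two quasi-p.s.h.\ functions.

\begin{prop}\label{examples}
Functions that are $\log^q$-continuous with $q>1/2$ belong to $\M$. The following
belong to every $\D^p$:
\begin{enumerate}
\item Dini-continuous functions on the support of $\mu$;
\item functions in $W^{1,2}$, if $X=\P^1$;
\item d.s.h.\ functions, if $f$ is an endomorphism of $\P^k$.
\end{enumerate}
\end{prop}

\begin{proof}
The function $\phi(x)=\inf_y\,(h(y)+r^{-1/2}\dist(x,y))$ shows that
$\Omega_p(h,r)\le\varpi(C\sqrt r)+\sqrt r$. This gives the first assertion and (1).
For (2) and (3), it suffices to find $h_r$ with $\Lip(h_r)\le Cr^{-C}$ and
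$\|h-h_r\|_{L^p(\mu)}\le Cr^c$. Recall that in these cases $\mu$ is a Monge--Amp\`ere
measure with H\"older potentials.

(2) Mollify $h$ at scale $r$. Poincar\'e's inequality gives
$|h_r-h_{r/2}|^2(z)\le C\int_{D(z,r)}|dh|^2$. As $\mu(D(z,r))\le Cr^\alpha$ for some
$\alpha>0$, Fubini's theorem gives $\|h_r-h_{r/2}\|^p_{L^p(\mu)}\le Cr^\alpha$. The
limit of $h_r$ in $L^p(\mu)$ is the canonical representative of $h$ used in
\cite{DNS1}.

(3) Let $h$ be quasi-p.s.h., and let $h_r$ be a smooth average of its translates by
automorphisms $r$-close to the identity. These functions form a bounded family of
$C\omega$-p.s.h.\ functions, and $\|h-h_r\|_{L^1(\omega^k)}\le Cr$. On such a family
$\|u-u'\|_{L^1(\mu)}\le C\|u-u'\|^c_{L^1(\omega^k)}$ by \cite{DN}, and
$\int e^{c|u|}d\mu\le C$ by \cite{DNS2}. H\"older's inequality concludes.
\end{proof}

Let $\Sigma=\{1,\dots,d\}^{\{1,2,\dots\}}$, with the shift $\tau$ and the uniform
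product measure. We write $\E$ and $\|\cdot\|_p$ for the expectation and the norms on
$\Sigma$. Let $\F_m$ be generated by the first $m$ digits, and put
$E_m=\E[\,\cdot\,|\F_m]$. The next statement is due to \cite{PUZ} on $\P^1$ and, in
a pointwise form, to \cite{Du} on $\P^k$.

\begin{prop}\label{coding}
There is a map $\zeta:\Sigma\to X$ with law $\mu$ such that, almost surely,
$f\circ\zeta=\zeta\circ\tau$ and $\zeta(1x),\dots,\zeta(dx)$ are the $d$ preimages of
$\zeta(x)$. Moreover, $\E\dist(\zeta,\zeta_m)\le Ce^{-cm}$ for some
$\F_m$-measurable maps $\zeta_m$.
\end{prop}

\begin{proof}
There is a countable union $Z$ of proper analytic sets such that each point outside
$Z$ has $d$ regular preimages, all outside $Z$. For $z\notin Z$, let $a_n(z)$ be the
average of $\|D\varphi(z)\|$ over the $d^n$ local inverses $\varphi$ of $f^n$. By the
Cauchy--Schwarz inequality,
$\int a_n^2\,\omega^k\le Cd^{-n}\int(f^n)_*\omega\wedge\omega^{k-1}$. This decays
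exponentially, because the dynamical degree of order $k-1$ is less than $d$. Hence
$a=\sum e^{cn}a_n$ is integrable for small $c$.

By Fubini's theorem, for almost every point of a coordinate ball, almost every
segment issued from it avoids $Z$ and $a$ is integrable along it. So there is a set
$X'$ of full Lebesgue measure, any two points of which are joined by a path with
these two properties. Choose $z\in X'$ whose preimages $z_1,\dots,z_d$ lie in $X'$,
and such that $d^{-n}(f^n)^*\delta_z\to\mu$. Join $z$ to $z_i$ by such a path
$\Gamma_i$.

Put $\zeta_0=z$. Let $\zeta_{m+1}(x)$ be the endpoint of the lift of
$\Gamma_{x_{m+1}}$ by $f^m$ that starts at $\zeta_m(x)$. By induction, $\zeta_m$ maps
the words of length $m$ bijectively onto $f^{-m}(z)$, and
$f\circ\zeta_{m+1}=\zeta_m\circ\tau$. Also
$\E\dist(\zeta_m,\zeta_{m+1})\le\max_i\int_{\Gamma_i}a_m\le Ce^{-cm}$. So $\zeta_m$
converges almost surely to a map $\zeta$ with law $\mu$. Since $\mu(Z)=0$, the other
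properties pass to the limit.
\end{proof}

We identify a function $h$ on $X$ with $h\circ\zeta$. Then $\Lambda$ is the average
over the first digit. By duality,
\begin{equation}\label{commute}
\E[\xi\circ\tau\,|\,\zeta]=\E[\xi\,|\,\zeta]\circ\tau\qquad\text{for }\xi\in L^2(\Sigma).
\end{equation}
Comparing $h$ with $\phi\circ\zeta_m$ gives
$\|h-E_mh\|_p\le C\,\Omega_p(h,e^{-cm/p})$. For a centered $h$, put
\[
v_m(H)=\|H-E_mH\|_2,\quad v_m=v_m(h),\quad V_m=\sum_{1\le i\le m}v_i,\quad T_m=E_mS_m .
\]
The sequence $v_m$ is non-increasing. If $h\in\M$, then $\sum'_j\sqrt j\,v_j$ and
$\sum'_LV_{L^2}/L$ are finite. If $h\in\D^2$, then $\sum'_j jv_j$ is finite and $V_m$
is bounded.

For a word $w$ of length $m\le n$, put $H_w(y)=S_m(wy)$. Given that $x$ begins with
$w$, the sum $S_n$ has the law of $S_{n-m}+H_w$, and $\E H_w=T_m(w)$. Taking the
quadratic mean over $w$, we have for $j\ge0$
\begin{equation}\label{tail}
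\|v_j(H_w)\|_{L^2(w)}=v_{m+j}(S_m)\le v_{j+1}+\dots+v_{j+m}\le\min(V_m,\,mv_j).
\end{equation}
In particular $\|S_m-T_m\|_2\le V_m$.

The \emph{dyadic pieces} of $h$ are $h_1=E_1h$ and $h_j=E_jh-E_{j/2}h$. Splitting
$S_nh_j$ into $j$ sums of independent terms gives
$\|S_nh_j\|_p\le C\sqrt{nj}\,\|h_j\|_p$. Thus $\|S_n\|_2\le C\sqrt n$ for $h\in\M$,
and $\|S_n\|_3\le C\sqrt n$ for $h\in\D^3$. Approximating $h\in\M$ by $E_mh$ and using
the CLT for $m$-dependent sequences, we see that $\sigma$ exists and that
$S_n/\sqrt n\to\gamma_1$ in law.

Finally, $\|\Lambda^jh\|_2\le v_j$. So for $h\in\D^2$ the series
$u=\sum_{j\ge1}\Lambda^jh$ converges, and $h+u-u\circ f\in\ker\Lambda$ has norm
$\sigma$. In this case $\sigma=0$ exactly when $h$ is a coboundary.

\section{Concentration of Birkhoff sums}

In this section $h\in\M$ is centered and $\sigma>0$. Put $\Psi(a)=(1+|a|)^{-2}$ and
\[
Q^L_{n,m}=\sup_{a\in\R}\E\big[\Psi_L(a+S_n)\,\big|\,\F_m\big]\le 1/L .
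\]
We have $|\Psi_L'|\le2\Psi_L/L$, and
\begin{equation}\label{scale}
\Psi_L\le(L'/L)\Psi_{L'}\qquad\text{for }L\le L'.
\end{equation}

\begin{lem}\label{perturb}
Let $G$ be Lipschitz with $|G'|\le\Psi_L(a+\cdot)$ for some $a$. Let
$H\in L^2(\Sigma)$, and let $m$ be a power of two. Then
\begin{align*}
\E|G(S_n+H)-G(S_n+E_mH)|&\le\dsum_{j\ge m}\|E_{2j}H-E_jH\|_2\,\|Q^L_{n,2j}\|_2,\\
\E|G(S_n+E_mH)-G(S_n+\E H)|&\le v_0(H)\,\|Q^L_{n,m}\|_2 .
\end{align*}
\end{lem}

\begin{proof}
If $b,b'$ are $\F_j$-measurable, integrating $G'$ from $b$ to $b'$ gives
$E_j|G(S_n+b)-G(S_n+b')|\le|b-b'|\,Q^L_{n,j}$. Telescope and apply the
Cauchy--Schwarz inequality.
\end{proof}

Fix a large power of two $L_0$ and an integer $N$, and define the finite number
\[
M=1+\sup\big\{\sqrt n\,Q^L_{n,0}:\ n\le N,\ L\ge L_0\big\}.
\]
Until $L_0$ is chosen in the last step of Proposition \ref{key}, the constants do
not depend on $L_0$ or $N$.

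\begin{lem}\label{cond}
If $L_0$ is large enough, then for $n\le N$, $L\ge L_0$ and $m\ge0$,
\[
\|Q^L_{n,m}\|_4\le CM\,(1+\sqrt m/L)/\sqrt n .
\]
\end{lem}

\begin{proof}
By \eqref{scale} we may assume $m\le L^2$. We may also assume $n>2m$, since
otherwise $\sqrt n\,Q^L_{n,m}\le\sqrt2$.

Let $K$ be the supremum of $\sqrt n\,\|Q^L_{n,m}\|_2$ over $n\le N$, $L\ge L_0$ and
$m\le L^2$. By \eqref{scale}, $\|Q^L_{n,j}\|_2\le K(1+\sqrt j/L)/\sqrt n$ for all
$j$. Apply Lemma \ref{perturb} to $S_{n-m}+H_w$, starting from the power of two in
$(L^2/2,L^2]$. We get
\[
\sqrt n\,Q^L_{n,m}(w)\le\sqrt2M+CK\Big(\frac{v_0(H_w)}L+\frac1{L^2}\dsum_{j>L^2/2}\sqrt j\,v_j(H_w)\Big).
\]
By \eqref{tail}, the $L^2(w)$-norm of the bracket is at most
$V_{L^2}/L+\sum'_{j>L^2/2}\sqrt j\,v_j$, which tends to $0$ as $L\to\infty$. For large
$L_0$ we obtain $K\le\sqrt2M+K/2$, so $K\le3M$.

Now let the scale depend on $w$. Define $L'$ by
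$L'^2=L^2+\sum'_j\sqrt j\,v_j(H_w)$, and let $m'$ be the power of two in
$(L'^2/2,L'^2]$. The first inequality of Lemma \ref{perturb} gives
\[
\E\Psi_{L'}(a+S_{n-m}+H_w)\le\E Q^{L'}_{n-m,m'}
+\frac{CM}{L'^2\sqrt n}\dsum_j\sqrt j\,v_j(H_w)\le\frac{CM}{\sqrt n}.
\]
Hence $Q^L_{n,m}(w)\le CM(L'/L)/\sqrt n$. By \eqref{tail},
$\|L'^2\|_{L^2(w)}\le L^2+Cm$, and the lemma follows.
\end{proof}

\begin{lem}\label{weight}
Let $L\ge L_0$ be a power of two, $m=L^2$ and $n\le N$. If $a$ is $\F_m$-measurable
and $R\in L^2(\Sigma)$, then
\[
\E\big[|R|\,\Psi_L(a+S_n)\big]\le\frac{CM}{\sqrt n}\Big(\|R\|_2+\dsum_{j\ge m}(j/m)^{1/3}v_j(R)\Big).
\]
\end{lem}

\begin{proof}
Let $Y=\Psi_L(a+S_n)$ and $j\ge m$. Then $E_jY\le Q^L_{n,j}$ and
$\|E_jY\|_1\le\E Q^L_{n,m}$. Lemma \ref{cond} and the inequality
$\|\cdot\|_2\le\|\cdot\|_1^{1/3}\|\cdot\|_4^{2/3}$ give
$\|E_jY\|_2\le CM(j/m)^{1/3}/\sqrt n$. It remains to write
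$R=E_mR+\sum'_{j\ge m}(E_{2j}R-E_jR)$.
\end{proof}

Fix an even Schwartz function $\theta$ with $\hat\theta=1$ on $[-1,1]$ and spectrum
in $[-2,2]$. Put $\chi=\theta-\theta_2$ and $\tilde\chi=\theta_{1/2}-\theta_4$. The
spectrum of $\chi$ lies in $\{1/2\le|t|\le2\}$, and $\chi=\chi*\tilde\chi$. Fourier
inversion gives
\begin{equation}\label{gauss}
\|(\chi_L*\gamma_s)^{(r)}\|_\infty\le CL^{1-r}/(s+L^2),\qquad s\geq 0,\ 0\le r\le3 .
\end{equation}
Since $\int\tilde\chi=0$, we can fix an integer $B\ge2$ with
$\|\tilde\chi*\gamma_{B-1}\|_{L^1(\R)}\le1/32$. Define
\begin{align*}
\varepsilon(L)&=L\dsum_{j\ge L^2}(j/L^2)^{1/3}v_j+(V_{L^2}/L)^{3/2},\\
\delta(L)&=V_{L^2}/L+\sup\Big|\E G(T_n)-\int G\,d\gamma_n\Big| .
\end{align*}
The supremum is over $n\le2BL^2$ and over $G$ with $\|G^{(r)}\|_\infty\le L^{-r}$ for
$0\le r\le3$. Replacing $T_n$ by $S_n$ changes $\delta$ by at most a constant factor.
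The CLT gives $\delta(L)\to0$. Exchanging the order of summation, we find
\begin{equation}\label{eps}
\dsum_L\varepsilon(L)<\infty,\qquad\text{and}\qquad
\dsum_LL\,\varepsilon(L)<\infty\ \text{ if }h\in\D^2 .
\end{equation}

\begin{prop}\label{key}
For all $n,L\ge1$ and $m\ge0$,
\begin{equation}\label{conc}
\|Q^L_{n,m}\|_2\le C(1+\sqrt m/L)/\sqrt n .
\end{equation}
Moreover, there is $L_0$ such that, for all powers of two $L\in[L_0,\sqrt n\,]$,
\begin{equation}\label{band}
\sup_a\big|\E\chi_L(a+S_n)-\chi_L*\gamma_n(a)\big|\le C\,\frac{\delta(L)L}{n}+C\,\frac{\varepsilon(L)}{\sqrt n}.
\end{equation}
\end{prop}

\begin{proof}
Take $L_0$ so large that Lemma \ref{cond} applies and $\delta(L)\le1/256$ for
$L\ge L_0$. Fix a power of two $L\ge L_0$, and put $m=L^2$ and $\ell=Bm$. For
$m\le n\le N$ and a word $w$ of length $m$, define
\[
D_n(w,a)=\E[\chi_L(a+S_n)\,|\,w]-\chi_L*\gamma_{n-m}(a+T_m(w)),\qquad
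A_n=\E_w\sup_a|D_n(w,a)| .
\]
Suppose $n<2\ell$. Then $S_n$ differs from $T_m+T_{n-m}\circ\tau^m$ by at most
$CV_m$ in $L^2$, so $A_n\le C\delta(L)/L\le C\delta(L)L/n$.

For $n\ge2\ell$ we prove in Steps 1 and 2 that
\begin{equation}\label{rec}
A_n\le\tfrac18A_{n-\ell}+C\delta(L)L/n+CM\varepsilon(L)/\sqrt n .
\end{equation}
Write $x=wuw'y$, where the words $w,u,w'$ have lengths $m,\ell-m,m$. Let $a=a(w)$ be
arbitrary. Put $U=E_{\ell+m}S_\ell$, $R=S_\ell-U$ and
$\tilde S=U+S_{n-\ell}\circ\tau^\ell$, so that $S_n=\tilde S+R$.

\smallskip\noindent{\bf Step 1:} Removal of $R$. Since $\chi$ is a Schwartz function,
\[
|\chi_L(a+S_n)-\chi_L(a+\tilde S)|\le CL^{-1}|R|\,\big(\Psi_L(a+S_n)+\Psi_L(a+\tilde S)\big).
\]
By \eqref{tail}, we have $\|R\|_2\le\ell v_m$, and $v_{\ell+j}(R)\le\ell v_j$ for
$j\ge m$. In particular $v_j(R)\le\ell v_{j/2}$ for $j\ge2\ell$. Apply Lemma
\ref{weight} to the first term. For the second term, fix $(w,u)$ and apply the same
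lemma to $S_{n-\ell}$; this is possible because $a+U$ then depends only on $w'$. The
total expectation is at most $CM\varepsilon(L)/\sqrt n$.

\smallskip\noindent{\bf Step 2:} Contraction. We have
\[
\E[\chi_L(a+\tilde S)\,|\,w,u,w']=D_{n-\ell}(w',a+U)+\chi_L*\gamma_{n-\ell-m}(a+U+T_m(w')).
\]
Write $U=T_m(w)+T_{\ell-m}(u)+R'$, where $\|R'\|_2\le2V_\ell\le2BV_m$. In the last
term, drop $R'$, and replace the independent variables $T_{\ell-m}(u)$ and $T_m(w')$
by Gaussian ones. By \eqref{gauss}, its average over $(u,w')$ is
$\chi_L*\gamma_{n-m}(a+T_m(w))$, up to an error whose mean over $w$ is at most
$C\delta(L)L/n$.

Now fix $w'$ and put $D=D_{n-\ell}(w',\cdot)$. We have $D=D*\tilde\chi_L$, and
Bernstein's inequality gives $\|D^{(r)}\|_\infty\le(2/L)^r\|D\|_\infty$. Hence, for
every $b\in\R$,
\[
|\E_uD(b+T_{\ell-m}(u))|\le\|D*\gamma_{\ell-m}\|_\infty+8\delta(L)\|D\|_\infty\le\tfrac1{16}\|D\|_\infty .
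\]
With $r(w')=\E[\,|R'|\,|\,w']/L$, it follows that
\[
\E_w\big|\E_uD(a+U)\big|\le\big(\tfrac1{16}+2\min(1,r(w'))\big)\|D\|_\infty .
\]
The factor on the right is at most $1/8$ unless $r(w')>1/32$. This event has
probability at most $C(V_m/L)^2$. Moreover
$\|D\|_\infty\le CQ^L_{n-\ell,m}(w')+C/\sqrt n$. By H\"older's inequality and Lemma
\ref{cond}, the event contributes at most $CM(V_m/L)^{3/2}/\sqrt n$. This proves
\eqref{rec}.

\smallskip\noindent{\bf Step 3:} Conclusion. Since $n-\ell\ge n/2$ in \eqref{rec},
induction gives
\[
A_n\le C\delta(L)L/n+CM\varepsilon(L)/\sqrt n .
\]
Average $D_n$ over $w$ and use \eqref{gauss} again. We obtain \eqref{band} for
$n\le N$, with $M\varepsilon(L)$ in place of $\varepsilon(L)$.

Let $L_0^2\le n\le N$, and let $L_1$ be the least power of two larger than $\sqrt n$.
Then
\begin{equation}\label{LP}
\theta_{L_0}=\theta_{L_1}+\dsum_{L_0\le L<L_1}\chi_L .
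\end{equation}
Together with \eqref{gauss}, this gives
\[
\sqrt n\,\sup_a|\E\theta_{L_0}(a+S_n)|\le C+CM\dsum_{L\ge L_0}\varepsilon(L).
\]
Let $\Phi$ be the convolution of $\Psi$ with the Fej\'er kernel of spectrum $[-1,1]$.
For $L\ge L_0$ we have $\Psi_L\le C\Phi_L$ and $\Phi_L=\Phi_L*\theta_{L_0}$. So
$\sqrt n\,Q^L_{n,0}$ satisfies the same bound. For $n<L_0^2$ it is at most $1$.
Therefore $M\le C+CM\sum'_{L\ge L_0}\varepsilon(L)$.

By \eqref{eps}, we can now fix $L_0$ so that $M\le2C$ for every $N$. This proves
\eqref{band}. Lemma \ref{cond} and \eqref{scale} give \eqref{conc}.
\end{proof}

\section{Central Limit Theorem and rate of convergence}

From now on, $\nu=g\mu$ is a probability measure with $g\in\M$. The first lemma
reduces the results of this section to the case $g=1$.

\begin{lem}\label{density}
If $h\in\M$ is centered and $\sigma>0$, then
$\sup_v|\nu\{S_n\le v\}-\mu\{S_n\le v\}|\le C/\sqrt n$.
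\end{lem}

\begin{proof}
The dyadic pieces $g_j$ of $g-1$ are centered and $\F_j$-measurable, and
$\sum'\sqrt j\,\|g_j\|_2<\infty$. So it suffices to show that
$E_j\mathbf 1_{\{S_n\le v\}}$ is within $C\sqrt{j/n}$ of a constant in $L^2$. We may
assume $n>2j$.

Put $L=\sqrt j$. Let $G$ be continuous, equal to $1$ on $(-\infty,v]$, to $0$ on
$[v+L,\infty)$, and affine in between. Replacing the indicator function by $G$ costs
at most $4L\|Q^L_{n,j}\|_2\le C\sqrt{j/n}$. By Lemma \ref{perturb} and \eqref{conc},
for a word $w$ of length $j$,
\[
|\E G(S_{n-j}+H_w)-\E G(S_{n-j})|\le\frac C{\sqrt n}\Big(|T_j(w)|+v_0(H_w)+\dsum_{i\ge j}\sqrt{i/j}\;v_i(H_w)\Big).
\]
By \eqref{tail}, the $L^2(w)$-norm of the bracket is at most $C\sqrt j$.
\end{proof}

\begin{main}\label{A}
Let $f$ be a meromorphic map with dominant topological degree. Let $h\in\M$ be
centered with $\sigma>0$, and let $\nu=g\mu$ be a probability measure with $g\in\M$.
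Then $\nu\{S_n\in\Delta\}\le C(1+|\Delta|)/\sqrt n$ for all bounded intervals
$\Delta$, and
\[
\lim_{r\to\infty}\ \limsup_{n\to\infty}\ \sup_{|\Delta|\ge r}\ 
\frac{\sqrt n}{|\Delta|}\,\big|\nu\{S_n\in\Delta\}-\gamma_n(\Delta)\big|=0 .
\]
\end{main}

\begin{proof}
We may assume $g=1$. The first assertion follows from \eqref{conc}.

Let $L\ge L_0$ be a power of two. If $\Delta$ has endpoints $\alpha,\beta$, then
\[
|\mathbf 1_\Delta-\mathbf 1_\Delta*\theta_L|\le CL\big(\Psi_L(\cdot-\alpha)+\Psi_L(\cdot-\beta)\big).
\]
The integral of the right side is at most $CL/\sqrt n$, both for the law of $S_n$ and
for $\gamma_n$. Decompose $\theta_L$ as in \eqref{LP}. Apply \eqref{band} to each
band, and the definition of $\delta(L_1)$ to $\theta_{L_1}$. For $n\ge L^2$ this gives
\[
\frac{\sqrt n}{|\Delta|}\big|\mu\{S_n\in\Delta\}-\gamma_n(\Delta)\big|\le
\frac{CL}{|\Delta|}+C\dsum_{L'\le2\sqrt n}\frac{\delta(L')L'}{\sqrt n}+C\dsum_{L'\ge L}\varepsilon(L').
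\]
Let $n$, then $r$, then $L$ tend to infinity.
\end{proof}

For the rate of convergence we need a bound on smooth test functions, which we prove
by Lindeberg's method.

\begin{lem}\label{smooth}
If $h\in\D^3$ is centered and $\sigma>0$, then $\delta(L)\le C/L$.
\end{lem}

\begin{proof}
Put $\tilde v_j=\sup_{i\ge j}\|h-E_ih\|_3$. Then $\sum'j\tilde v_j<\infty$, and the
inequalities in \eqref{tail} hold in $L^3$ with $\tilde v_j$ in place of $v_j$. Let
$Y_i=S_{n-i}\circ\tau^i$, with $Y_i=0$ for $i\ge n$. This variable is independent of
$\F_i$, and $\|S_n-Y_i\|_3\le C\sqrt i$.

We claim that if $\|F''\|_\infty\le1$, then
\begin{equation}\label{stein}
\big|\E[h_jF(S_n)]-\E[h_jS_n]\,\E F'(S_n)\big|\le Cj\,\|h_j\|_3 .
\end{equation}
For $j\ge n$, this follows by expanding $F$ and $F'$ at $0$. For $j<n$, expanding $F$
at $Y_j$ gives
\[
\E[h_jF(S_n)]=\E[h_jS_jF'(Y_j)]+O(j\|h_j\|_3).
\]
Write $S_j=T_j+\sum'_{i\ge j}R_i$, with $R_i=E_{2i}S_j-E_iS_j$. The term $T_j$
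contributes $\E[h_jS_n]\,\E F'(Y_j)$. Here $Y_j$ may be replaced by $S_n$ at the cost
$O(j\|h_j\|_3)$. Next, $\E[h_jR_iF'(Y_{2i})]=0$, so $R_i$ contributes
$O(\sqrt i\,\|R_i\|_3\|h_j\|_3)$. Since $\|R_j\|_3\le C$ and
$\|R_i\|_3\le Cj\tilde v_{i/2}$ for $i\ge2j$, the claim follows.

Similarly, $\|h^2-E_jh^2\|_{3/2}\le C\tilde v_j$. Pairing the dyadic pieces of
$h^2-\E h^2$ with $F(S_n)-F(Y_j)$ gives
\[
\E[h^2F(S_n)]=\E h^2\,\E F(S_n)+O(\|F'\|_\infty).
\]
Now $S_n-h$ has the law of $S_{n-1}$. Taylor's formula, the last estimate and the sum
of \eqref{stein} over $j$ give
\[
\E G(S_n)-\E G(S_{n-1})=\tfrac12c_n\,\E G''(S_n)+O(\|G'''\|_\infty),
\]
where $c_n=2\E[hS_n]-\E h^2=\E S_n^2-\E S_{n-1}^2$.

The quantity $\E[h_jS_n]$ is constant for $n\ge j$, and is always
$O(\sqrt j\,\|h_j\|_3)$. Hence $c_n$ converges, necessarily to $\sigma^2$, and
\[
|c_n-\sigma^2|\le C\dsum_{j>n}\sqrt j\,\|h_j\|_3\le C/\sqrt n .
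\]
Therefore
$\E G(S_i)=\E(G*\gamma_1)(S_{i-1})+O(\|G'''\|_\infty+\|G''\|_\infty/\sqrt i)$. Apply
this to $G*\gamma_{n-i}$ and sum over $i\le n$:
\[
\Big|\E G(S_n)-\int G\,d\gamma_n\Big|\le C\big(n\|G'''\|_\infty+\sqrt n\,\|G''\|_\infty\big).
\]
As $V_m$ is bounded, the lemma follows.
\end{proof}

\begin{main}\label{B}
Let $f$ and $\nu$ be as in Theorem \ref{A}. If $h\in\D^3$ is centered and is not a
coboundary, then the Berry--Esseen bound \eqref{BE} holds.
\end{main}

\begin{proof}
We may assume $g=1$ and $n\ge L_0^2$. Let $G=\mathbf 1_{(-\infty,v]}$. As in the proof
of Theorem \ref{A}, replacing $G$ by $G*\theta_{L_0}$ costs $C/\sqrt n$. We then use
\eqref{LP}. The term $G*\theta_{L_1}$ contributes at most $C\delta(L_1)\le C/\sqrt n$.

For the other terms, $G*\chi_L=(G*\tilde\chi_L)*\chi_L$. Since $\int\tilde\chi=0$, we
have $\|G*\tilde\chi_L\|_{L^1(\R)}\le CL$. By \eqref{band}, Lemma \ref{smooth} and
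\eqref{eps}, these terms contribute at most
\[
C\dsum_{L\le\sqrt n}\Big(\frac Ln+\frac{L\,\varepsilon(L)}{\sqrt n}\Big)\le\frac C{\sqrt n}.\qedhere
\]
\end{proof}

\section{Local Central Limit Theorem}

\begin{defi}
A real function $h$ is a \emph{multiplicative cocycle} if there are real numbers
$t\ne0$ and $s$, and a non-zero $\phi\in L^2(\mu)$, such that
\begin{equation}\label{cocycle}
e^{ith}\phi=e^{is}\,\phi\circ f\qquad\mu\text{-a.e.}
\end{equation}
\end{defi}

By ergodicity, $|\phi|$ is then constant. Coboundaries are multiplicative cocycles.

In \cite{DNS1}, $\phi$ is required to lie in $W^{1,2}$. For $h\in W^{1,2+\epsilon}$
the two notions agree. Indeed, if there is no solution in $W^{1,2}$, then
\cite[Prop.~5.2]{DNS1} and a density argument give $\Lambda^n(e^{itS_n}\phi)\to0$ in
$L^1(\mu)$ for all $\phi\in L^1(\mu)$ and $t\neq0$. Under \eqref{cocycle}, this
function equals $e^{ins}\phi$.

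The Dini condition allows us to remove the factor $\sqrt m$ from \eqref{conc} in the
limit.

\begin{lem}\label{unit}
If $h\in\D^2$ is centered and $\sigma>0$, then the numbers
$\kappa_m=\limsup_n\sqrt n\,\|Q^1_{n,m}\|_2$ are bounded.
\end{lem}

\begin{proof}
Put $\beta_j=\sum_{i\ge1}\|E_{i+2j}h-E_{i+j}h\|_2$. The terms with $i<j$ add up to at
most $jv_j$. For $I\ge j$, the squares of the terms with $I\le i<2I$ add up to at most
$jv_I^2$, by orthogonality. Hence $\beta_j\le jv_j+\sum'_{I\ge j}\sqrt{jI}\,v_I$, and
so $\sum'\beta_j<\infty$. For words $w$ of length $m$, the quadratic mean of
$\|E_{2j}H_w-E_jH_w\|_2$ is
\[
b_{m,j}=\|E_{m+2j}S_m-E_{m+j}S_m\|_2\le\min(\beta_j,\,mv_j).
\]

Apply Lemma \ref{perturb} to $S_{n-m}+H_w$ with $L=1$, and let $n\to\infty$. By
\eqref{conc}, the resulting series is dominated, and $\kappa_j\le C(1+\sqrt j)$. We
obtain
\[
\kappa_m\le\kappa_0+2V_m\kappa_1+2\dsum_jb_{m,j}\,\kappa_{2j}.
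\]
Choose $j_0$ with $\sum'_{j\ge j_0}(\beta_j+2jv_j)\le1/4$. For $\lambda>0$, the number
$\kappa^*=\sup_m\kappa_m/(1+\lambda m)$ is finite. The last inequality gives
$\kappa_m\le C+\kappa^*(1+\lambda m)/2$, with $C$ independent of $\lambda$. So
$\kappa^*\le2C$. Let $\lambda\to0$.
\end{proof}

\begin{main}\label{C}
Let $f$ and $\nu$ be as in Theorem \ref{A}. If $h\in\D^2$ is centered and is not a
multiplicative cocycle, then $\sigma>0$ and the Local CLT \eqref{LLT} holds.
\end{main}

\begin{proof}
We have $\sigma>0$ because $h$ is not a coboundary. Let $\psi$ be a real smooth
function with compact support. Consider $n_i\to\infty$ and $a_i\in\R$ such that
$(\sigma\sqrt{2\pi})^{-1}e^{-a_i^2/(2\sigma^2n_i)}$ has a limit $c_\infty$. Since
$g\ge0$, it suffices to show that, along a subsequence,
\begin{equation}\label{goal}
\sqrt{n_i}\;\E[g\,\psi(a_i+S_{n_i})]\to c_\infty\int\psi .
\end{equation}

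\smallskip\noindent{\bf Step 1:} A limit density. Put
\[
\rho_{i,m}(x,a)=\sqrt{n_i}\,\E[\psi(a+a_i+S_{n_i})\,|\,\F_m](x).
\]
This function and its derivative in $a$ are bounded by $C\sqrt{n_i}\,Q^1_{n_i,m}$.
Passing to a subsequence, we may assume that for each $m$ it converges to some
$\rho_m$, locally uniformly in $a$.

Then $(\rho_m)$ is a martingale. The norms
$\|\rho_m(x,\cdot)\|_\infty+\Lip\rho_m(x,\cdot)$ form a submartingale, which is
bounded in $L^2$ by Lemma \ref{unit}. By Doob's inequality, they are dominated by some
$\Gamma\in L^2(\Sigma)$. So almost surely $\rho_m(x,\cdot)$ converges locally
uniformly to a $\Gamma(x)$-Lipschitz function $\rho(x,\cdot)$.

By \eqref{conc}, replacing $g$ by $E_mg$ changes the left side of \eqref{goal} by at
most $C\sum'_{j\ge m}\sqrt j\,v_j(g)$. Hence this left side tends to
$\E[g\,\rho(\cdot,0)]$.

\smallskip\noindent{\bf Step 2:} Changing one digit. Let $\iota_N$ add $1$ modulo $d$
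to the $N$-th digit, and put $\Theta_N=S_N\circ\iota_N-S_N$. For $n\ge N$ we have
$S_n\circ\iota_N=S_n+\Theta_N$. Let $m\ge N$ be a power of two and $n_i\ge N$. Lemma
\ref{perturb} and \eqref{conc} give
\[
\E\big|\rho_{i,m}(\iota_Nx,a)-\rho_{i,m}(x,a+E_m\Theta_N(x))\big|\le C\dsum_{j\ge m}\sqrt j\,v_j(\Theta_N).
\]
The series converges by \eqref{tail}. Letting $i$ and then $m$ tend to infinity, we
get almost surely
\begin{equation}\label{inv}
\rho(\iota_Nx,a)=\rho(x,a+\Theta_N(x))\qquad\text{for all }a\in\R .
\end{equation}

\smallskip\noindent{\bf Step 3:} The function $\rho$ is periodic in $a$. Put
$e_r=h\circ\iota_r-h$. Then $\|e_r\|_2\le2v_{r-1}$ and
$\Theta_N=\sum_{r\le N}e_r\circ\tau^{N-r}$. On the two-sided shift, the series
$\Theta=\sum_{r\ge1}e_r\circ\tau^{-r}$ converges in $L^2$, and
$\|\Theta_N-\Theta\circ\tau^N\|_2\to0$.

For $N\le n$, the operator $E_{N-1}$ is $E_N$ followed by the average over the powers
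of $\iota_N$. So $\|E_NS_n-E_{N-1}S_n\|_2\le d\,\|\Theta_N\|_2$. If $\Theta$ were zero,
we would get $\|T_n\|_2^2=o(n)$, and hence $\sigma=0$. Thus the support of the law of
$\Theta$ contains some $b\ne0$.

Fix $a\in\R$ and $\eta>0$, and let $A=\{|\Theta-b|<\eta\}$. As $N\to\infty$, we have
$\rho(\iota_N\cdot,a)\to\rho(\cdot,a)$ in $L^2$. So \eqref{inv} gives
\[
\E\big[(\mathbf 1_A\circ\tau^N)\,|\rho(\cdot,a+b)-\rho(\cdot,a)|\big]\le\eta\,\E\big[(\mathbf 1_A\circ\tau^N)\,\Gamma\big]+o(1).
\]
The shift is mixing and $A$ has positive measure. Therefore
$\E|\rho(\cdot,a+b)-\rho(\cdot,a)|\le\eta\,\E\Gamma$. Since $\eta$ is arbitrary,
$\rho(x,\cdot)$ has period $b$ almost surely.

\smallskip\noindent{\bf Step 4:} Conclusion. For $t\in(2\pi/b)\Z$, let $\xi_t(x)$ be
the coefficient of $e^{ita}$ in the Fourier series of $\rho(x,\cdot)$. By \eqref{inv},
$\xi_t\circ\iota_N=e^{it\Theta_N}\xi_t$. By the zero-one law, a function invariant
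under every $\iota_N$ is constant. So $\xi_0$ and $|\xi_t|$ are constant.

Suppose that $t\ne0$ and $\xi_t\ne0$. With $\Theta_0=0$, we have
$\Theta_N=e_N+\Theta_{N-1}\circ\tau$. It follows that $e^{ith}(\xi_t\circ\tau)/\xi_t$
is invariant under every $\iota_N$, so it is a constant $e^{is}$. By \eqref{commute},
$\phi=\E[\,\overline{\xi_t}\,|\,\zeta]$ is a function on $X$ satisfying
\eqref{cocycle}. Our hypothesis forces $\phi=0$.

Since $g$ is a function on $X$, we conclude that $\E[g\xi_t]=0$ for all $t\ne0$. Hence
$\E[g\,\rho(\cdot,a)]=\xi_0$ for every $a$. The same holds with $g=1$. Averaging that
identity over $a\in[0,r]$ gives
\[
\xi_0=\lim_{i\to\infty}\int\psi(y)\,\frac{\sqrt{n_i}}r\,\mu\{a_i+S_{n_i}\in[y-r,y]\}\,dy .
\]
By Theorem \ref{A}, the right side tends to $c_\infty\int\psi$ as $r\to\infty$. This
proves \eqref{goal}.
\end{proof}

\section{The cocycle condition for rational maps}

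In this section $f$ is a rational map of degree $d\ge2$, with Julia set $J$. Let $C_l$
be the set of critical values of $f^l$. Let $|f'|$ be the spherical derivative, and
put $h_f=\log|f'|-\mu(\log|f'|)$, a d.s.h.\ function. The next proof uses Lyubich's
construction of inverse branches \cite{Ly}.

\begin{lem}\label{livsic}
Let $\phi$ be a non-zero solution of \eqref{cocycle}. If $h$ is Dini-continuous on
$J$, then $\phi$ has a continuous version on $J$. If $h=h_f$, then $\phi$ has a
continuous version on $J\setminus\bigcup_lC_l$.
\end{lem}

\begin{proof}
Put $\mathcal L\psi=e^{-is}\Lambda(e^{ith}\psi)$. Then
$\mathcal L^n\psi=\phi\,\Lambda^n(\psi/\phi)\to\mu(\psi/\phi)\,\phi$ in $L^2(\mu)$.
Choose a Lipschitz function $\psi$ with $\mu(\psi/\phi)\ne0$. By Ascoli's theorem, it
suffices to show that the bounded function
\[
O(y)=\limsup_{J\ni y'\to y}\ \sup_n|\mathcal L^n\psi(y')-\mathcal L^n\psi(y)|
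\]
vanishes on the set in question.

Let $l$ be large, and let $U$ be a disc centered at $y\in J$ and disjoint from $C_l$.
We construct inverse branches $\varphi_n$ of $f^n$ on $U$ successively. At a level
$n\ge l$ their images are disjoint. So at most $2d-2$ of them contain a critical value
of $f$, and at most $d^{n/2}$ have normalized area larger than $d^{-n/2}$. Discard
these branches and their descendants. The total proportion discarded is at most
$Cd^{-l/2}$.

By the area--diameter inequality (see \cite[Section 3]{DNT}), the remaining branches
map a smaller disc to sets of diameter at most $Cd^{-n/4}$. For these branches, the
oscillations of $\psi\circ\varphi_n$ and $S_n\circ\varphi_n$ on $J\cap D(y,r)$ tend to
$0$ uniformly as $r\to0$. For $S_n\circ\varphi_n$, this follows from the Dini condition
in the first case, and from Koebe's theorem in the second. Thus $O\le Cd^{-l/2}$
outside $C_l$, which settles the case $h=h_f$.

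If $h$ is continuous, then also $O\le\Lambda^NO$ for every $N$. For $y\in J$, the
measures $d^{-N}(f^N)^*\delta_y$ converge to $\mu$, and $\mu(C_l)=0$. So
$O(y)\le Cd^{-l/2}$ for every large $l$.
\end{proof}

\begin{main}\label{D}
The Julia set of a rational map is connected if and only if \eqref{LLT} holds for
every $\nu$ as in Theorem \ref{A} and every centered Dini-continuous function $h$ on
$J$ which is not a coboundary.
\end{main}

\begin{proof}
Let $J$ be connected, and let $h$ be a centered Dini-continuous multiplicative
cocycle. By Theorem \ref{C}, we only need to show that $h$ is a coboundary. By Lemma
\ref{livsic}, \eqref{cocycle} holds everywhere on $J$ for a continuous $\phi$ with
$|\phi|=1$.

We claim that $\phi$ has a continuous logarithm. This is clear if $J=\P^1$. Otherwise
we use a classical theorem of Borsuk and Eilenberg \cite[Chapter IV]{Bu}. It gives
$\phi=Re^\xi$, where $\xi$ is continuous and $R$ is rational with no zero or pole on
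$J$. It also says that such an $R$ has a continuous logarithm on $J$ if and only if
$c(U)=0$ for every component $U$ of $\P^1\setminus J$. Here $c(U)$ is the number of
zeros minus the number of poles of $R$ in $U$.

By \eqref{cocycle}, $(R\circ f)/R$ has a continuous logarithm on $J$. Hence
$c(U)=\deg(f|_U)\,c(f(U))$. Summing over $U$ gives $\sum|c(U)|=d\sum|c(U)|$. So $c=0$,
and the claim follows.

Write $\phi=e^{iu}$ with $u$ continuous. The function $th+u-u\circ f-s$ is continuous
with values in $2\pi\Z$, so it is constant on $J$. Since $h$ is centered,
$th=u\circ f-u$.

Conversely, let $A$ be a proper non-empty open and closed subset of $J$, and put
$h=\mathbf 1_A-\mu(A)$. Then $S_n\in\Z-n\mu(A)$, so \eqref{LLT} fails. If we had
$h=u\circ f-u$, then $e^{2\pi iu}$ would be an eigenfunction of $f$ with eigenvalue
$e^{-2\pi i\mu(A)}\ne1$. This contradicts mixing.
\end{proof}

A rational map is \emph{exceptional} if it is a Latt\`es map or is conjugate to
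$z^{\pm d}$ or, up to sign, to a Chebyshev polynomial. For all other maps, Ji, Xie and
Zhang \cite{JXZ} proved that the numbers $n^{-1}\log|\lambda|$ span an
infinite-dimensional $\mathbb Q$-vector space. Here $\lambda\ne0$ runs over the
multipliers of cycles and $n$ is the period.

\begin{main}\label{E}
If $f$ is a non-exceptional rational map, then \eqref{BE} and \eqref{LLT} hold for
$h=h_f$ and every $\nu$ as in Theorem \ref{A}.
\end{main}

\begin{proof}
By Proposition \ref{examples} and Theorems \ref{B} and \ref{C}, it suffices to rule
out \eqref{cocycle}. Suppose that it holds, and let $\mathcal P=\bigcup_lC_l$. By
Lemma \ref{livsic}, it holds at every point of $J\setminus f^{-1}(\mathcal P)$. So for
a cycle in $J\setminus\mathcal P$,
\[
t\big(\log|\lambda|-n\,\mu(\log|f'|)\big)-ns\in2\pi\Z .
\]
Only finitely many cycles meet $\mathcal P$ or lie outside $J$. Hence the numbers
$n^{-1}\log|\lambda|$ span a space of finite dimension over $\mathbb Q$, contradicting
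\cite{JXZ}.
\end{proof}

\section{Sharpness of the exponents}

\begin{prop}
Let $f$ be any non-invertible endomorphism of $\P^k$, and let $g=1$.
\begin{enumerate}
\item There is a centered $\log^{1/2}$-continuous $h$ such that $\|S_n\|_2/\sqrt n$ is
unbounded.
\item There is a centered $\log^1$-continuous $h$ with $\sigma>0$ for which \eqref{BE}
fails.
\item For $f(z)=z^2$, there is a centered $\log^1$-continuous $h$ with $\sigma>0$ for
which \eqref{LLT} fails.
\end{enumerate}
\end{prop}

\begin{proof}
We use the following elementary remark. If $\|y_m\|_\infty\le Cm^{-q}$ and
$\Lip(y_m)\le e^{Cm}$, then all sums $\sum' y_m$ over sets of powers of two are
bounded in the $\log^q$ norm.

Let $h^0$ be a centered Lipschitz function with $\sigma>0$. One example is a bump
function pulled back by two local inverse branches of $f$, with opposite signs, so
that $\Lambda h^0=0$. In the proofs of (1) and (2), the symbols $S_n,T_n,\gamma_1$
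without argument refer to $h^0$. Take $F=\sin$ if $q=1/2$, and $F=\cos$ if $q=1$. Put
\[
y_m=m^{-q}\big(F(S_m/\sqrt m)-\E F(S_m/\sqrt m)\big),\qquad Y_n=\dsum_{n^{3/4}\le m\le n^{4/5}}y_m .
\]
The functions $Y_n$ are Lipschitz, centered, and bounded in the $\log^q$ norm. Define
$y_m^*$ like $y_m$, with $T_m$ in place of $S_m$. Then
$\|y_m-y_m^*\|_2\le Cm^{-q-1/2}$.

For $i\le n-m$, write $S_n=U+W+R$, where $U=T_m\circ\tau^i$ and
$W=T_i+S_{n-i-m}\circ\tau^{i+m}$. Then $U$ and $W$ are independent, $\|R\|_2\le C$,
and $y_m^*\circ\tau^i$ is a centered function of $U$. For $n-m<i<n$, this function is
independent of $T_i$, and $\|S_n-T_i\|_2\le C\sqrt m$. The estimates below are uniform
in $i$ and in $n^{3/4}\le m\le n^{4/5}$.

\smallskip
(1) Let $q=1/2$. By the CLT, $\E[(y_m\circ\tau^i)S_n]$ tends to
$\int s\sin s\,d\gamma_1>0$ for $i\le n-m$. It is bounded for the other $i$. Hence
$\E[(S_nY_n)\,S_n]\ge cn\log n$, and so $\|S_nY_n\|_2\ge c\sqrt n\log n$. The
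Banach--Steinhaus theorem gives (1).

\smallskip
(2) Let $q=1$. Put $G(s)=\int\sin(ts)\,\xi(t)\,dt$, where $\xi\ge0$ is a non-zero
smooth function supported in $[1,2]$. This is an odd Schwartz function, and $G'''$ has
negative integral for every centered Gaussian law. Put
$\mathcal E_n(h)=\sqrt n\,\E G(S_nh/\sqrt n)$. If \eqref{BE} holds for $h$, then
$\mathcal E_n(h)$ is bounded.

Consider the closure of the centered Lipschitz functions in the $\log^1$ norm. In this
Banach space, the set $\{\sigma>0\}$ is open and non-empty. If (2) were false, Baire's
theorem would give a ball in this set on which the $\mathcal E_n$ are uniformly
bounded. We can take its center as our Lipschitz function $h^0$.

For $i\le n-m$, drop $R$, replace $y_m$ by $y_m^*$, and expand in $U$:
\begin{align*}
\E\big[(y_m\circ\tau^i)\,G'(S_n/\sqrt n)\big]={}&\frac{\E[y_m^*T_m]}{\sqrt n}\,\E G''(W/\sqrt n)\\
&+\frac{\E[y_m^*T_m^2]}{2n}\,\E G'''(W/\sqrt n)+o(1/n).
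\end{align*}
The CLT gives $\E[y_m^*T_m]=o(m^{-1/2})$ and
$\E[y_m^*T_m^2]\to-\sigma^4e^{-\sigma^2/2}$. Theorem \ref{B} and the bound
$\|S_n-W\|_2\le C\sqrt m$ give $\E G''(W/\sqrt n)=O(\sqrt{m/n})$ and
$\E G'''(W/\sqrt n)\to\int G'''d\gamma_1<0$. So the left side equals $(c_0+o(1))/n$
for some $c_0>0$. For the other $i$ it is $o(1/m)$. Therefore
\[
\E\big[(S_nY_n)\,G'(S_n/\sqrt n)\big]\ge c\log n .
\]
On the other hand, $\|S_ny_m\|_2\le C\sqrt{n/m}+Cnm^{-3/2}$, so
$\|S_nY_n\|_2^2=o(\sqrt n)$. For a small fixed $\eta>0$, Taylor's formula gives
$\mathcal E_n(h^0+\eta Y_n)-\mathcal E_n(h^0)\to\infty$. This is a contradiction.

\smallskip
(3) Identify $(J,f)$ with the doubling map on $\R/\Z$. Let $I$ be the indicator
function of $[1/4,3/4]$. Then $\Lambda I=1/2$, so $I-1/2$ has $\sigma=1/2$. For
$m\ge4$, let $I_m$ be the moving average of $I$ over intervals of radius $4^{-m}$. Put
$p_m=I_{2m}-I_m$.

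The function $p_m$ is bounded by $1$ and is supported in the $4^{-m}$-neighbourhood
of $\{1/4,3/4\}$. An orbit segment of length $m$ meets this neighbourhood at most
once, so $|S_mp_m|\le1$. Hence
\[
h=I_4-\tfrac12+\dsum_{m\ge4}\frac1mS_mp_m
\]
is centered and $\log^1$-continuous.

We have $m^{-1}S_mp_m=p_m+u_m\circ f-u_m$, where $u_m=m^{-1}\sum_{i<m}S_ip_m$. The
function $u_m$ is bounded by $1$ and is supported in a set of measure at most
$4m\,4^{-m}$. So $h=I-\frac12+u\circ f-u$, where $u\in L^2(\mu)$ vanishes on a set of
measure at least $3/4$. In particular $\sigma=1/2$, and $S_n\in\Z-n/2$ with
probability at least $1/2$. By Chebyshev's inequality, $S_n$ has an atom of mass at
least $c/\sqrt n$. This contradicts \eqref{LLT} for short intervals.
\end{proof}

\begin{thebibliography}{DNS2}

\bibitem[BD]{BD} F. Bianchi and T.-C. Dinh, Equilibrium states of endomorphisms of
$\P^k$: spectral stability and limit theorems, \emph{Geom. Funct. Anal.} 34 (2024);
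arXiv:2204.02856.

\bibitem[Bo]{Bo} E. Bolthausen, Exact convergence rates in some martingale central
limit theorems, \emph{Ann. Probab.} 10 (1982).

\bibitem[Bu]{Bu} R. B. Burckel, \emph{An Introduction to Classical Complex Analysis,
Vol. 1}, Birkh\"auser, 1979.

\bibitem[DN]{DN} T.-C. Dinh and V.-A. Nguy\^en, Characterization of Monge--Amp\`ere
measures with H\"older continuous potentials, \emph{J. Funct. Anal.} 266 (2014).

\bibitem[DNS1]{DNS1} T.-C. Dinh, V.-A. Nguy\^en and N. Sibony, On thermodynamics of
rational maps on the Riemann sphere, \emph{Ergodic Theory Dynam. Systems} 27 (2007);
arXiv:math/0603507.

\bibitem[DNS2]{DNS2} T.-C. Dinh, V.-A. Nguy\^en and N. Sibony, Exponential estimates
for plurisubharmonic functions and stochastic dynamics, \emph{J. Differential Geom.}
84 (2010).

\bibitem[DNT]{DNT} T.-C. Dinh, V.-A. Nguy\^en and T. T. Truong, Equidistribution for
meromorphic maps with dominant topological degree, \emph{Indiana Univ. Math. J.} 64
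(2015); arXiv:1303.5992.

\bibitem[DS]{DS} T.-C. Dinh and N. Sibony, Decay of correlations and the central limit
theorem for meromorphic maps, \emph{Comm. Pure Appl. Math.} 59 (2006).

\bibitem[Du]{Du} C. Dupont, Bernoulli coding map and almost sure invariance principle
for endomorphisms of $\P^k$, \emph{Probab. Theory Related Fields} 146 (2010).

\bibitem[Ib]{Ib} I. A. Ibragimov, The central limit theorem for sums of functions of
independent variables and sums of the form $\sum f(2^kt)$, \emph{Theory Probab. Appl.}
12 (1967).

\bibitem[J1]{J1} M. Jirak, Berry--Esseen theorems under weak dependence,
\emph{Ann. Probab.} 44 (2016).

\bibitem[J2]{J2} M. Jirak, Optimal nonuniform Berry--Esseen bound with sharp weak
dependence, arXiv:2612.00524.

\bibitem[JXZ]{JXZ} Z. Ji, J. Xie and G.-R. Zhang, Space spanned by characteristic
exponents, arXiv:2308.00289.

\bibitem[Ly]{Ly} M. Lyubich, Entropy properties of rational endomorphisms of the
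Riemann sphere, \emph{Ergodic Theory Dynam. Systems} 3 (1983).

\bibitem[MW]{MW} M. Maxwell and M. Woodroofe, Central limit theorems for additive
functionals of Markov chains, \emph{Ann. Probab.} 28 (2000).

\bibitem[PUZ]{PUZ} F. Przytycki, M. Urba\'nski and A. Zdunik, Harmonic, Gibbs and
Hausdorff measures on repellers for holomorphic maps, I, \emph{Ann. of Math.} 130
(1989).

\bibitem[Sc]{Sc} K. Schmidt, \emph{Cocycles on Ergodic Transformation Groups},
Macmillan, 1977.

\end{thebibliography}

\end{document}
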